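\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\def\Db{\mathrm D^b}\def\C{\mathbb C}\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cH{\mathcal H}
\def\sF{\mathsf F}\def\sL{\mathsf L}\def\sR{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ks}{ks}\DeclareMathOperator{\id}{id}

\begin{document}
\title{Fully faithful functors, Iitaka fibrations, and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Db(X)$ embeds in $\Db(Y)$, where $X$ and $Y$ are smooth projective varieties of dimension $n$. If $\kappa(X)\geq\max\{0,n-2\}$, we prove that $\kappa(X)=\kappa(Y)$, that the two Iitaka fibrations have the same base, and that their fibres are birational to Fourier--Mukai partners, up to canonical covers. If $X$ is hyperk\"ahler and $K_Y$ is semiample, we prove that the embedding is an equivalence. We also embed the derived category of a hyperk\"ahler fourfold in that of a fourfold with no smooth minimal model.
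\end{abstract}
\maketitle

\section{Introduction}

A fully faithful functor $\Db(X)\to\Db(Y)$ between varieties of equal dimension is expected to reflect a minimal model program leading from $Y$ towards $X$, or towards a Fourier--Mukai partner of $X$. Kawamata \cite[Question 2.6]{Kaw17} asks whether it forces a birational $K$-inequality when $\pm K_X$ is big. Kuznetsov \cite[Conjecture 5.8]{Kuz19} proposed that an $n$-fold with an $n$-Calabi--Yau component is a blow-up of a Calabi--Yau variety.

Li, Lin and Zhao \cite{LLZ} showed that $Y$ is birational to a partner of $X$ in two cases: when $K_X$ is ample and effective, and when $X$ is a K3 surface of Picard rank one. Our main result removes the assumptions of ampleness, effectivity and Picard rank. It also covers the two Kodaira dimensions just below general type, in every dimension.

\begin{Thm}[Theorem \ref{main}]
Let $X$ and $Y$ be smooth projective varieties of dimension $n$, and let $\sF\colon\Db(X)\to\Db(Y)$ be fully faithful. Assume that $\kappa(X)\geq\max\{0,n-2\}$. Then $\kappa(Y)=\kappa(X)$, and the Iitaka fibrations of $X$ and $Y$ have a common base. If the minimal model $S$ of a very general fibre of $X$ has trivial canonical bundle, then the corresponding fibre of $Y$ is birational to a Fourier--Mukai partner of $S$. Otherwise it is birational to a cyclic quotient of a partner of the canonical cover of $S$.
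\end{Thm}

This applies to all varieties of general type, to all non-ruled surfaces, and to all threefolds of positive Kodaira dimension.

For equivalences, such statements come from the invariance of the Serre functor; see \cite{Tod06} and \cite[Theorem 2.4]{Kaw17}. An embedding does not commute with Serre functors. The substitute used in \cite{LLZ} is the theorem of Kawatani and Okawa \cite{KO}, which needs a section of the canonical bundle itself. Even with such a section, the inequality $\kappa(Y)\leq\kappa(X)$ is not formal. It fails for root stacks over $X$, and a divisor supporting an admissible subcategory need not be uniruled \cite{Pir26}.

There are three steps in the proof. A trace computation shows that the canonical morphism between the two adjoints of $\sF$ is not nilpotent. Pluricanonical forms then identify a general skyscraper sheaf on $Y$ with an object on an Iitaka fibre of $X$. We show that exactly one Harder--Narasimhan factor of this object moves, and that this factor determines the point of $Y$.

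The last step uses Mukai's lemma, which is special to surfaces. For the higher-dimensional analogues of K3 surfaces we use Hodge theory instead.

\begin{Thm}[Theorem \ref{hk}]
Let $X$ be a projective hyperk\"ahler manifold, and let $\sF\colon\Db(X)\to\Db(Y)$ be fully faithful with $\dim Y=\dim X$. Then $H^0(Y,\Omega^2_Y)$ is spanned by a generically symplectic form. If $|lK_Y|$ has no fixed component for some $l>0$, then $\sF$ is an equivalence.
\end{Thm}

For equivalences, the ring structure of Hochschild cohomology was used in this way by Huybrechts and Nieper-Wi{\ss}kirchen \cite{HN}, and signatures on Hochschild homology by Abuaf \cite{Abu26}. Without a hypothesis on $K_Y$, the K3 theorem of \cite{LLZ} does not extend to hyperk\"ahler manifolds.

\begin{Thm}[Theorem \ref{example}]
The derived category of any projective generalized Kummer fourfold $K_2(A)$ embeds in $\Db(Y)$ for a smooth projective fourfold $Y$ with no smooth minimal model. In particular, $Y$ is not birational to a partner of $K_2(A)$.
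\end{Thm}

Abuaf's counterexamples \cite{Abu15} to Kuznetsov's conjecture are not derived categories of varieties, and Lin \cite[Conjecture 4.12]{Lin} proposed restricting the conjecture to components that are. Our example shows that the restricted conjecture fails as well, even up to birational equivalence.

We expect $\kappa(X)=\kappa(Y)$ for every embedding in equal dimensions, but we do not prove this. Our arguments leave open uniruled $X$ and, apart from Theorem \ref{hk}, Iitaka fibres of dimension at least three.

\subsection*{Convention}
The base field is $\C$. Functors are exact, $\C$-linear and derived. Throughout, $X$ and $Y$ are irreducible smooth projective varieties of dimension $n\geq1$, and $\sF\colon\Db(X)\to\Db(Y)$ is fully faithful with essential image $\cA$. Pullbacks of line bundles to products are left implicit.

\section{Comparison of the two adjoints}

\subsection{Adjoint functors}
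By \cite{Orl97}, $\sF$ has a kernel $P\in\Db(X\times Y)$. Put $P_x=\sF(\cO_x)$ and $Q=P^\vee[n]$. The left and right adjoints $\sL$ and $\sR$ have kernels $Q\otimes\omega_Y$ and $Q\otimes\omega_X$, and the units and counits come from morphisms of kernels \cite{CW}. Write $\eta\colon\id\to\sF\sL$ and $\epsilon\colon\sF\sR\to\id$.

The composite $\sR\to\sR\sF\sL\cong\sL$ gives a morphism
\begin{equation}\label{theta}
\theta\colon Q\otimes\omega_X\to Q\otimes\omega_Y,\qquad\text{with}\quad\sF(\theta)=\eta\circ\epsilon .
\end{equation}
It is an isomorphism on objects of $\cA$, so it is nonzero. Let $\gamma\colon P\otimes\omega_X\to P\otimes\omega_Y$ be its transpose.

We write $\ks$ for the Kodaira--Spencer map of a family. For $P$, the map $\ks\colon T_xX\to\Ext^1(P_x,P_x)$ is the one induced by $\sF$ on $\Ext^1(\cO_x,\cO_x)$; see \cite[Lemma 4.4]{Bri99}. Hence it identifies the algebra $\Ext^*(P_x,P_x)$ with $\bigwedge^*T_xX$.

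\begin{Lem}\label{trace}
For every $x\in X$ and every basis $v_1,\dots,v_n$ of $T_xX$,
\[
\tr\bigl(\gamma_x\circ\ks(v_1)\circ\dots\circ\ks(v_n)\bigr)\neq0\quad\text{in }H^n(Y,\omega_Y).
\]
\end{Lem}
\begin{proof}
Let $\mathcal E$ be the pushforward of $P^\vee\otimes P$ to $X$. The groups $\Ext^i(P_x,P_x)$ have constant dimension, so the sheaves $\cH^i(\mathcal E)$ are locally free and commute with base change. They vanish for $i>n$, and products of Kodaira--Spencer classes give $\cH^n(\mathcal E)\cong\omega_X^{-1}$. By Grothendieck duality,
\[
\Hom(P\otimes\omega_X,P\otimes\omega_Y)=\Hom(\mathcal E,\omega_X^{-1}[-n])=\Hom(\cH^n(\mathcal E),\omega_X^{-1})\cong\C .
\]
Thus $\gamma$ corresponds to an isomorphism $\cH^n(\mathcal E)\to\omega_X^{-1}$. Its fibre at $x$ is $u\mapsto\int_Y\tr(\gamma_x\circ u)$.
\end{proof}

\subsection{Non-nilpotence}
After trivializing the canonical bundles at a point $(x,y)$, we regard $\gamma$ and $\theta$ as endomorphisms of the derived fibres of $P$ and $Q$.

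\begin{Lem}\label{nonnil}
For every dense open $X'\subset X$ there is a closed point $(x,y)\in X'\times Y$ at which $\theta$ is not nilpotent.
\end{Lem}
\begin{proof}
Suppose otherwise. Then $\gamma$ is nilpotent at all closed points of $X'\times Y$. On an affine chart trivializing $\omega_X$ and $\omega_Y$, the cone of $t-\gamma$ is a perfect complex over $\cO[t^{\pm1}]$ with zero fibres at all closed points. So it vanishes. Its cohomology modules are $\cH^i(P)[\gamma^{-1}]$, and therefore $\gamma$ acts nilpotently on each $\cH^i(P)|_{X'\times Y}$.

Shrink $X'$ so that $T_{X'}$ has a frame $v_1,\dots,v_n$. For $G\in\Db(X'\times Y)$ and $u\colon G\to G\otimes\omega_Y$, put
\[
c(G,u)=\tr\bigl(u\circ\ks(v_1)\circ\dots\circ\ks(v_n)\bigr)\in H^n(X'\times Y,\omega_Y).
\]
Here $\ks(v)\colon G\to G[1]$ is the Atiyah class contracted with $v$. It is defined by the sequence of first jets, which is exact and functorial in the complex $G$. So it lifts to the filtered derived category for any finite filtration of $G$. Traces of filtered morphisms are additive \cite[V.3.7]{Ill}. Hence $c(G,u)$ is the sum of its values on the graded pieces whenever $u$ is filtered too.

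Apply this to the truncation filtration of $P$, and then to the filtration of each $\cH^i(P)$ by the kernels of the powers of $\gamma$. On the resulting pieces $\gamma$ is zero. Thus $c(P,\gamma)=0$, and restricting to $\{x\}\times Y$ contradicts Lemma \ref{trace}.
\end{proof}

\subsection{Pluricanonical forms}
Put $E_y=\sL(\cO_y)$. After trivializing $\omega_Y$ at $y$, we have $\theta_y\colon E_y\otimes\omega_X\to E_y$.

\begin{Prop}\label{ring}
There is an injective homomorphism of graded rings
\[
\phi\colon\bigoplus_{m\geq0}H^0(X,mK_X)\to\bigoplus_{m\geq0}H^0(Y,mK_Y)
\]
with the following properties, for $\sigma\in H^0(X,mK_X)$ and $m>0$.
\begin{enumerate}
\item If $\phi(\sigma)(y)\neq0$, then $\cO_y\in\cA$.
\item If $\cO_y\in\cA$, then $\sF(E_y)\cong\cO_y$, the morphism $\theta_y$ is invertible, and
\[
\theta_y^m\circ\sigma=\phi(\sigma)(y)\cdot\id_{E_y}.
\]
\end{enumerate}
\end{Prop}
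\begin{proof}
The morphism of kernels
\[
\beta=\theta^{m-1}\circ\sigma\colon Q\otimes\omega_Y\to Q\otimes\omega_X\otimes\omega_Y^m
\]
gives a transformation $\sL\to\sR(-\otimes\omega_Y^m)$. The composite $\epsilon\circ\sF(\beta)\circ\eta$ is a morphism $\cO_\Delta\to\Delta_*\omega_Y^m$, that is, a section $\phi(\sigma)$ of $\omega_Y^m$. Its value at $y$ is the composite
\[
\cO_y\xrightarrow{\ \eta\ }\sF(E_y)\xrightarrow{\ \epsilon\circ\sF(\beta_y)\ }\cO_y .
\]
If this is nonzero, then $\cO_y$ is a direct summand of $\sF(E_y)$. This proves (1).

By \eqref{theta}, the composite of the same two arrows in the other order is $\sF(\theta_y^m\circ\sigma)$. If $\cO_y\in\cA$, then $\eta$ and $\epsilon$ are invertible on $\cO_y$, and (2) follows.

Let $\sigma\neq0$, and apply Lemma \ref{nonnil} to $X'=\{\sigma\neq0\}$. We get a point $y$ for which $\theta_y^m\circ\sigma$ is not nilpotent, so $\phi(\sigma)(y)\neq0$. Finally, (2) shows that $\phi$ is multiplicative on a dense open subset of $Y$, hence everywhere.
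\end{proof}

\section{Fully faithful functors and Iitaka fibrations}

\subsection{Main result}

\begin{Thm}\label{main}
Assume that $\kappa(X)\geq\max\{0,n-2\}$. Then $\kappa(Y)=\kappa(X)$, and the Iitaka fibrations of $X$ and $Y$ have a common base $B$. For very general $b\in B$, let $S$ be the minimal model of the fibre $X_b$.
\begin{enumerate}
\item If $\omega_S$ is trivial, then $Y_b$ is birational to a Fourier--Mukai partner of $S$.
\item If $S$ is an Enriques or bielliptic surface, then $Y_b$ is birational to a cyclic quotient of a partner of the canonical cover of $S$.
\end{enumerate}
In particular, if one of $X$ and $Y$ is of general type, then they are birational.
\end{Thm}

The proof occupies the rest of this section. It is organized around the following notion.

\begin{Def}
Let $S$ be smooth projective of dimension $d$. An \emph{orthogonal family} on $S$ consists of a smooth quasi-projective scheme $V\neq\emptyset$ of pure dimension $d$ and an object $A_V\in\Db(S\times V)$ such that, for all closed points $y\neq y'$ of $V$:
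\begin{enumerate}
\item[(a)] $\Ext^{<0}(A_y,A_y)=0$, $\End(A_y)=\C$, and $A_y\otimes\omega_S\cong A_y$;
\item[(b)] $\Ext^*(A_y,A_{y'})=0$;
\item[(c)] $\ks\colon T_yV\to\Ext^1(A_y,A_y)$ is injective.
\end{enumerate}
\end{Def}

For $d=2$, constancy of the Euler characteristic and (b) give $\chi(A_y,A_y)=0$. Serre duality then gives $\ext^1(A_y,A_y)=2$, so the map in (c) is bijective.

\subsection{Restriction to a fibre}\label{setup}
Choose a basis $\sigma_0,\dots,\sigma_N$ of a pluricanonical system defining the Iitaka fibration of $X$. Put
\[
X^\circ=\{\sigma_0\neq0\},\quad Y^\circ=\{\phi(\sigma_0)\neq0\},\quad
C=\C[\sigma_1/\sigma_0,\dots,\sigma_N/\sigma_0],\quad B=\operatorname{Spec}C .
\]
We have dominant morphisms $f\colon X^\circ\to B$ and, since $\phi$ is injective, $g\colon Y^\circ\to B$. Let $y\in Y^\circ$. By Proposition \ref{ring}, the object $E_y$ is supported in $X^\circ$, and each $c\in C$ acts on it by the scalar $c(g(y))$.

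Fix a very general $b\in B$, and put $d=n-\kappa(X)\leq2$. Both $f$ and $g$ are smooth over $b$, of relative dimension $d$. The fibre $f^{-1}(b)$ is open in an irreducible smooth projective variety $X_b$ of Kodaira dimension zero.

The form $\sigma_0$ induces a pluricanonical form on $X_b$ with no zeros on $f^{-1}(b)$. Such a form vanishes on every curve contracted by the map $X_b\to S$ to the minimal model. Hence $f^{-1}(b)$ is an open subset of $S$.

\begin{Prop}\label{restrict}
A dense open subset $V\subset g^{-1}(b)$ carries an orthogonal family on $S$.
\end{Prop}
\begin{proof}
Take $V$ affine and dense, and let $E_V$ be the restriction of the kernel of $\sL$ to $X^\circ\times V$. Its support is proper over $V$. Write $i\colon f^{-1}(b)\to X^\circ$ for the inclusion.

\smallskip\noindent\textbf{Step 1:} $E_V$ descends to the fibre. (Compare \cite{LO}.)

We have $\Ext^*(E_y,E_y)=\bigwedge^*T_yY$. By base change, $\tau^{\leq0}\mathrm{REnd}(E_V)$ is the ordinary ring $\cO(V)$. It is a $C$-algebra through $f$, and the action of $C$ factors through the residue field $\C(b)$, because $V$ is reduced. We therefore have morphisms of $E_1$-algebras over $C$,
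\[
\C(b)\to\cO(V)\to\mathrm{REnd}(E_V).
\]
They make $E_V$ a module over $\cO_{X^\circ\times V}\otimes_C\C(b)$; see \cite[\S4.7.1]{Lur}. As $f$ is flat over $b$, this means that $E_V\cong i_*A_V$ for some $A_V\in\Db(f^{-1}(b)\times V)$. The support of $A_V$ is proper over $V$, so $A_V$ extends by zero to $S\times V$.

\smallskip\noindent\textbf{Step 2:} $A_V$ is an orthogonal family.

Let $A$ and $A'$ be objects with proper support on $f^{-1}(b)$. The normal bundle of this fibre is trivial. So $i^*i_*A$ has a finite filtration in which one factor is $A$, via the counit, and the others are sums of $A[j]$ with $j\geq1$. It follows that either $\Ext^*(A,A')$ and $\Ext^*(i_*A,i_*A')$ both vanish, or $i_*$ identifies their lowest nonzero groups.

This gives (b) and the first two conditions of (a). It also shows that the isomorphism $\theta_y$ descends to an isomorphism $A_y\otimes\omega_S\cong A_y$. Finally, the composite
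\[
T_yV\to\Ext^1(A_y,A_y)\to\Ext^1(E_y,E_y)=T_yY
\]
is the natural inclusion, which gives (c).
\end{proof}

\subsection{Orthogonal families on K3 and abelian surfaces}
Let $S$ be a K3 or abelian surface. Fix a very general stability condition in Bridgeland's component \cite{Bri08}, so that semistable objects of equal phase have proportional Mukai vectors. We use two known facts.

\begin{enumerate}
\item[(S1)] Let $v$ be primitive with $v^2=0$. The stable objects of class $v$ and fixed phase have an irreducible smooth projective moduli surface $M(v)$. The twisted universal family gives an equivalence $\Db(M(v),\alpha)\simeq\Db(S)$. Every stable factor of a semistable object of class $mv$, $m>0$, has class $v$. See \cite[Section 7]{BM} and \cite{MYY}.
\item[(S2)] A family of objects over a variety has, over a dense open subset, a filtration that restricts to the Harder--Narasimhan filtration of each member. This follows from base change to the function field \cite[Section 14]{BLMNPS} and openness of semistability \cite{Tod08}.
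\end{enumerate}

We also need the form of Mukai's lemma due to Huybrechts, Macr\`i and Stellari \cite[Lemma 2.7]{HMS}. The Harder--Narasimhan factors $G^j$ of any object $E$ satisfy
\begin{equation}\label{mukai}
\sum_j\ext^1(G^j,G^j)\leq\ext^1(E,E).
\end{equation}

\begin{Prop}\label{family}
The base $V$ of an orthogonal family on $S$ is irreducible and birational to a Fourier--Mukai partner of $S$.
\end{Prop}
\begin{proof}
For a family $G$ over a smooth base $T$, consider the component of $\ch_2(G)$ in $H^2(S,\cO_S)\otimes H^0(T,\Omega^2_T)$. Up to a nonzero constant it is Mukai's two-form
\[
\lambda_G(u,w)=\tr(\ks(u)\circ\ks(w)).
\]
Thus $\lambda_G$ is additive in $G$. Since $\ks$ is bijective for $A_V$, Serre duality shows that $\lambda_{A_V}$ vanishes nowhere.

Let $V_1$ be a component of $V$. Shrink it so that (S2) gives relative Harder--Narasimhan factors $G^j$.

\smallskip\noindent\textbf{Step 1:} Exactly one factor is not rigid, and its Mukai vector is primitive and isotropic.

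If all factors were rigid at some point, then $\lambda_{A_V}$ would vanish there. The numbers
\[
\ext^1(G^j_y,G^j_y)=v(G^j_y)^2+2\dim\End(G^j_y)
\]
are even. By \eqref{mukai}, exactly one of them is nonzero, and it equals $2$. After shrinking $V_1$, this occurs for the same factor $G$ at every point. Its Mukai vector $v$ satisfies $v^2\leq0$.

If $v^2<0$, all stable factors of $G_y$ are spherical of the same class, hence isomorphic. Then $G_y$ is a direct sum of copies of one spherical object and is rigid, a contradiction. So $v^2=0$ and $\End(G_y)=\C$.

If $v$ were not primitive, $G_y$ would have several stable factors by (S1). Non-isomorphic stable objects of the same phase and the same isotropic class have no extensions. So $G_y$ would either decompose or have a nonzero nilpotent endomorphism. Hence $v$ is primitive, and $G$ defines a morphism $V_1\to M(v)$.

\smallskip\noindent\textbf{Step 2:} This morphism is birational, and $M(v)$ is a partner of $S$.

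Suppose that $G_y\cong G_{y'}$ with $y\neq y'$. By (b), the object $A_y\oplus A_{y'}$ has $\ext^1=4$. But it has the Harder--Narasimhan factor $G_y^{\oplus2}$, which has $\ext^1=8$. This contradicts \eqref{mukai}. So $V_1\to M(v)$ is injective, hence birational.

The untwisted family $G$ shows that $\alpha$ vanishes at the generic point of $M(v)$. As $M(v)$ is smooth, $\alpha=0$.

\smallskip\noindent\textbf{Step 3:} $V$ is irreducible.

Suppose that $V_1$ and $V_2$ are distinct components. Extend the two families to objects $A_k$ on $S\times\overline V_k$, where $\overline V_k$ is a smooth compactification. Each $\ch_2(A_k)$ has a nonzero component in $H^{0,2}(S)\otimes H^{2,0}(\overline V_k)$, and hence also in the conjugate space.

Let $W$ be the pushforward of $A_1^\vee\otimes A_2$ to $\overline V_1\times\overline V_2$. By Grothendieck--Riemann--Roch and $h^{2,0}(S)=1$, the class $\ch(W)$ has a nonzero component in $H^{0,2}(\overline V_1)\otimes H^{2,0}(\overline V_2)$.

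On the other hand, $W$ vanishes on $V_1\times V_2$ by (b). So $\ch(W)$ is a combination of classes of subvarieties, each of which fails to dominate one of the two factors. Such classes have no component of this type.
\end{proof}

\subsection{Canonical covers and the end of the proof}

\begin{Lem}\label{cover}
Let $S$ be an Enriques or bielliptic surface with canonical cover $\pi\colon\widetilde S\to S$ of degree $r$. If $V$ carries an orthogonal family on $S$, then a cyclic \'etale cover of a dense open subset of $V$ carries an orthogonal family on $\widetilde S$.
\end{Lem}
\begin{proof}
Shrink $V$ so that it is affine and the line bundle with fibres $\Hom(A_y,A_y\otimes\omega_S)$ has a generator $u$. Then $u$ is an isomorphism, and $u^r$ is a unit $c\in\cO(V)$. Thus
\[
\End(\pi^*A_V)=\cO(V)[u]/(u^r-c).
\]
Let $\widetilde V$ be the spectrum of this ring. After pullback to $\widetilde V$, the idempotent of the diagonal in $\widetilde V\times_V\widetilde V$ splits off a family $\widetilde A$. We have $\pi^*A_y=\bigoplus_{z\mapsto y}\widetilde A_z$. These summands satisfy (a), and there are no morphisms of degree $\leq0$ between distinct ones.

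Members lying over different points of $V$ are orthogonal. Hence $\chi(\widetilde A_z,\widetilde A_{z'})=0$ for all $z$ and $z'$. Together with Serre duality, this gives (b) also for distinct points over the same $y$.

Finally, $\pi_*\widetilde A$ is a nonzero direct summand of the pullback of $A_V^{\oplus r}$. Locally on $\widetilde V$ it is therefore a sum of copies of the pullback of $A_V$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the notation of Section \ref{setup}, and take the orthogonal family of Proposition \ref{restrict}.

If $d=0$, each $A_y$ is a shift of $\C$, and (b) forces $V$ to be a single point.

If $d=1$, each $A_y$ is a shift of a stable sheaf on the elliptic curve $S$. By (b), all these sheaves have the same rank and degree, and they are pairwise non-isomorphic. So $V$ is an open subset of a fine moduli space, which is a partner of $S$.

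If $d=2$, apply Proposition \ref{family}, preceded by Lemma \ref{cover} when $\omega_S$ is not trivial.

In each case $g^{-1}(b)$ is irreducible, has the stated birational type, and has Kodaira dimension at most zero. Easy addition gives $\kappa(Y)\leq\dim B=\kappa(X)$, and Proposition \ref{ring} gives the reverse inequality. The map $g$ is defined by pluricanonical forms, has irreducible general fibres, and has an image of dimension $\kappa(Y)$. Hence it is birational to the Iitaka fibration of $Y$.
\end{proof}

\section{The hyperk\"ahler case}

\subsection{Embeddings into minimal varieties}

\begin{Thm}\label{hk}
Let $X$ be hyperk\"ahler of dimension $n=2m$. Then $H^0(Y,\Omega_Y^2)=\C\tau$ with $\tau^m\neq0$. If $|lK_Y|$ has no fixed component for some $l>0$, then $\sF$ is an equivalence and $Y$ is hyperk\"ahler.
\end{Thm}
\begin{proof}
Let $s\in H^0(Y,K_Y)$ be the image under $\phi$ of a volume form on $X$. By Proposition \ref{ring}, $s\neq0$ and $\cA^\perp$ is supported on $\{s=0\}$. In particular $O'=\sF\sR(\cO_Y)\in\cA$ has rank one.

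Consider the morphism $\sR(s)\colon\sR\sF\to\sR(\sF(-)\otimes\omega_Y)\cong\sL\sF$. It is an endomorphism of the identity kernel on $X$, hence a scalar. It is invertible on $E_y$ when $s(y)\neq0$. Therefore
\begin{equation}\label{cone}
\mathrm{Cone}(s\colon G\to G\otimes\omega_Y)\in\cA^\perp\quad\text{for all }G\in\cA .
\end{equation}

\smallskip\noindent\textbf{Step 1:} $h^{2,0}(Y)=h^{n-2,0}(Y)\leq1$, and nonzero two-forms on $Y$ are generically symplectic.

Let $0\neq\alpha\in H^k(Y,\cO_Y)$. Taking traces shows that $\alpha\cdot\id_{O'}\neq0$. By \eqref{cone}, multiplication by $s$ is injective on $\Ext^k(O',O')$, so $s\alpha\neq0$ in $H^k(Y,\omega_Y)$. Thus $h^{0,k}(Y)\leq h^{0,n-k}(Y)$ for all $k$, and equality follows. In particular $h^{0,n}(Y)=1$.

The nonvanishing of $\alpha\cdot\id_{O'}$ also shows that the ring homomorphism
\[
\rho\colon H^*(Y,\cO_Y)\to\Ext^*(P,P)\cong\mathrm{HH}^*(X)
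\]
is injective. By \cite{CVdB} and the isomorphism $T_X\cong\Omega_X$, we have $\mathrm{HH}^*(X)\cong H^*(X,\C)$ as graded rings. By \cite{Ver}, the map $\mathrm{Sym}^mH^2(X,\C)\to H^{2m}(X,\C)$ is injective. Hence the homogeneous polynomial
\[
H^2(Y,\cO_Y)\to H^n(Y,\cO_Y)=\C,\qquad\alpha\mapsto\alpha^m,
\]
has no nontrivial zero. This forces $h^{0,2}(Y)\leq1$, and the claim follows by conjugation.

\smallskip\noindent\textbf{Step 2:} A Hodge index inequality for $\cA^\perp$.

Write $\sF^H$ and $\sR^H$ for the cohomological transforms, and put $\mathsf A=\operatorname{im}\sF^H$ and $\mathsf B=\ker\sR^H$. These subspaces of $H^*(Y,\C)$ are stable under conjugation and graded by $p-q$. For the Mukai pairing \cite{Cal}, $\sF^H$ is an isometry onto $\mathsf A$, and $\mathsf B$ is the right orthogonal of $\mathsf A$. Classes in $\mathsf B$ are supported on $\{s=0\}$, so they have no components of type $(p,0)$.

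Consider the form $h(a,b)=(-1)^m\langle a,\bar b\rangle$ on
\[
H(Y)=H^{n-2,0}(Y)\oplus N(Y),\qquad N(Y)=H^{n-1,1}(Y)\oplus H^{n,2}(Y).
\]
On $N(Y)$ it equals $\int_Ya_1\bar b_1$, where $a_1$ denotes the component in $H^{n-1,1}$. Put $e=h^{n-2,0}(Y)$. By the Hodge--Riemann relations, $h$ is nondegenerate on $H^{n-1,1}(Y)$ with exactly $e$ positive directions.

On $H(X)$ the corresponding form is Hermitian and has two positive directions. One lies in $H^{n-1,1}$, and the other in the hyperbolic plane $H^{n-2,0}\oplus H^{n,2}$. So $\mathsf A\cap H(Y)$ contains a positive definite plane. If $e=0$, then $H(Y)$ is negative definite, which is impossible. Thus $e=1$, and Step 1 gives the first assertion of the theorem.

Now $N(Y)$ is a hyperplane in $H(Y)$, so there is $a\in\mathsf A\cap N(Y)$ with $\int a_1\bar a_1>0$. Any $b\in\mathsf B\cap H(Y)$ lies in $N(Y)$ and satisfies $\int a_1\bar b_1=0$. Since $e=1$, we conclude that
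\begin{equation}\label{index}
b_1=0\qquad\text{or}\qquad\int_Yb_1\bar b_1<0 .
\end{equation}

\smallskip\noindent\textbf{Step 3:} We apply \eqref{index} to the canonical class.

Identify $H^*(Y,\C)$ with Hochschild homology. This identification is compatible with Fourier--Mukai transforms \cite{MS}, and $H^*(Y,\cO_Y)$ acts by cup product. The classes $\bar\tau$ and $\rho(\bar\tau)$ act in the same way on $P$. By \cite[Proposition 6.1]{AT}, it follows that
\[
\bar\tau\cup\sF^H(a)=\sF^H(\rho(\bar\tau)\cdot a).
\]
Hence $\mathsf A$ is stable under $\bar\tau$ and, by conjugation, under $\tau$. The same holds for its orthogonal $\mathsf B$.

By \eqref{cone} applied to $O'$, the space $\mathsf B$ contains a Mukai vector equal to $K_Y$ plus terms of higher degree. Multiplying by $\tau^{m-1}$ gives $b\in\mathsf B\cap H(Y)$ with $b_1=\tau^{m-1}K_Y$.

Suppose that $|lK_Y|$ has no fixed component and that $lK_Y\not\sim0$. Two general members meet in an effective cycle of codimension two, possibly empty. Hence $\int K_Y^2(\tau\bar\tau)^{m-1}\geq0$, and \eqref{index} gives $\tau^{m-1}K_Y=0$.

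Choose $D\in|lK_Y|$ through a point at which $\tau$ is nondegenerate. A symplectic form has rank $n-2$ on every hyperplane. So $\int_D\omega\wedge(\tau\bar\tau)^{m-1}>0$ for a K\"ahler form $\omega$, contradicting $\tau^{m-1}K_Y=0$.

Therefore $lK_Y\sim0$. The section $s$ then has no zeros, so $\cA^\perp=0$ and $\sF$ is an equivalence. By \cite{HN}, $Y$ is hyperk\"ahler.
\end{proof}

\subsection{A fourfold without a smooth minimal model}
The orbifold $\mathcal Z$ below is of the kind studied by Kim \cite{Kim} as duals of generalized Kummer varieties.

\begin{Thm}\label{example}
Let $A$ be an abelian surface and $X=K_2(A)$. There is a smooth projective fourfold $Y$ with a fully faithful functor $\Db(X)\to\Db(Y)$, such that $Y$ is not birational to any smooth projective variety with nef canonical class.
\end{Thm}
\begin{proof}
Let $\Gamma=\widehat A[3]$ act on $K_2(\widehat A)$ by translations. Put $\mathcal Z=[K_2(\widehat A)/\Gamma]$, with coarse space $Z$.

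\smallskip\noindent\textbf{Step 1:} $\Db(X)\simeq\Db(\mathcal Z)$.

Let $N_A$ be the kernel of the sum map $A^3\to A$. By \cite{BKR,Hai}, we have $\Db(K_2(A))\simeq\Db([N_A/\mathfrak S_3])$, through a kernel that is equivariant for translations by $A[3]$. The dual of $N_A$ is $\widehat A^3/\widehat A\cong N_{\widehat A}/\Gamma$, and $\Gamma$ acts freely on $N_{\widehat A}$. The Poincar\'e bundle is $\mathfrak S_3$-equivariant. Equivariant kernels of equivalences induce equivalences of quotient stacks \cite{Plo}. Hence
\[
\Db(X)\simeq\Db([N_A/\mathfrak S_3])\simeq\Db([N_{\widehat A}/(\mathfrak S_3\times\Gamma)])\simeq\Db(\mathcal Z).
\]

\smallskip\noindent\textbf{Step 2:} Construction of $Y$.

A nonzero $t\in\Gamma$ fixes exactly the subschemes $\{x,x+t,x+2t\}$ with $3x=0$. These points are isolated and have stabilizer $\langle t\rangle$, which acts on the tangent space with weights $(1,1,2,2)$. Thus $K_Z\sim0$, and $Z$ has only terminal singularities of type $\frac13(1,1,2,2)$.

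Let $Y_1\to Z$ be the weighted blow-up of these points with weights $\frac13(1,1,2,2)$. Its exceptional divisors have discrepancy $1$. The singular locus of $Y_1$ consists of disjoint smooth curves, along which $Y_1$ has type $\frac12(1,1,1,0)$. Blowing up these curves gives a smooth projective variety $Y$, with discrepancies $\frac12$ over $Y_1$.

By Kawamata's theorem \cite[Theorem 4.2]{Kaw05}, a toric divisorial contraction with positive discrepancy embeds the derived category of the canonical stack of its target in that of its source. The functor is pullback followed by pushforward through the normalized fibre product, so its full faithfulness can be checked \'etale locally on the target. Both our contractions are \'etale locally toric. Writing $\mathcal Y_1$ for the canonical stack of $Y_1$, we obtain
\[
\Db(X)\simeq\Db(\mathcal Z)\hookrightarrow\Db(\mathcal Y_1)\hookrightarrow\Db(Y).
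\]

\smallskip\noindent\textbf{Step 3:} $Y$ has no smooth minimal model.

Suppose that $Z'$ is one. Birational terminal varieties with nef canonical class are isomorphic in codimension one \cite[Section 3.8]{KM}. The map $K_2(\widehat A)\to Z$ is \'etale of degree $81$ over the smooth locus of $Z$. By purity, it induces an \'etale cover $Z''\to Z'$ of degree $81$, with $Z''$ birational to $K_2(\widehat A)$. Then
\[
3=\chi(\cO_{K_2(\widehat A)})=\chi(\cO_{Z''})=81\,\chi(\cO_{Z'}),
\]
which is impossible.
\end{proof}

\end{document}
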